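\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\renewcommand{\P}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\renewcommand{\O}{\mathcal O}
\renewcommand{\k}{\mathsf k}
\newcommand{\pt}{[\mathrm{pt}]}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Exceptional collections and stable linearizability of rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
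\maketitle

\begin{abstract}
Elagin, Schneider and Shinder attached to a surface with an action of a finite
group $G$ a set of categories called atoms. They conjectured that these control
stable linearizability of the action. We prove that the atoms of a rational
$G$-surface are trivial exactly when all its twisted forms are rational. In
particular, a surface with trivial atoms is stably linearizable. We prove the
converse for every group except the binary dihedral groups of order $4n$ with
$n\ge3$ odd. For linear algebraic groups of positive dimension we obtain a
criterion of the same kind, with no exceptions.
\end{abstract}

\section*{Introduction.}

Let $X$ be a smooth projective rational surface over an algebraically closed
field $\k$ of characteristic zero, and let a linear algebraic group $G$ act on
it faithfully. The action is \emph{stably linearizable} if $X\times U$ is
equivariantly birational to $U'$ for some representations $U$ and $U'$ of $G$.
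Our aim is to recognize this property in the derived category
$\D(X)=\D^b(coh(X))$.

For finite $G$, A.\,Elagin, J.\,Schneider and E.\,Shinder~\cite{ESS} constructed
a $G$-invariant semiorthogonal decomposition of $\D(X)$ which is canonical up to
mutations. Its components are the \emph{atoms} of $X$. An atom is
\emph{trivial} if it is generated by an orbit of pairwise orthogonal exceptional
objects, each of which can be linearized with respect to its stabilizer. A
surface equivariantly birational to a representation has trivial atoms, but the
converse is false. It is conjectured in~\cite{ESS} that atoms control stable
linearizability instead.

Our first result (theorem~\ref{thA}) is
$$
\text{all atoms of $X$ are trivial}
\iff
\text{all twists of $X$ by $G$-torsors are rational.}
$$
It follows that a surface with trivial atoms is stably linearizable. More
precisely, $X\times V$ is equivariantly birational to $\A^2\times V$ for any
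faithful representation $V$.

Our second result (theorem~\ref{thB}) is the converse. Write
$Q_n=\Z/n\rtimes\Z/4$ for the binary dihedral group of order $4n$, where $n\ge3$
is odd. If $G$ is not one of the groups $Q_n$, then
$$
\text{all atoms of $X$ are trivial}
\iff
\text{$X$ is stably linearizable.}
$$
Some exception is needed, since a theorem of Yu.\,Tschinkel and
Zh.\,Zhang~\cite{TZ} shows that this equivalence fails for $Q_3$. We do not
decide whether it holds for $Q_n$ with $n\ge5$. For these groups we reduce the
question to conic bundles with $n+2$ degenerate fibres.

The third result (theorem~\ref{thC}) treats groups of positive dimension. Such
an action is stably linearizable if and only if a minimal model has degree at
least $5$ and the cocycles of an invariant exceptional collection on it vanish.

These statements are equivariant counterparts of rationality criteria over
non-closed fields. Such criteria were proved by A.\,Auel and
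M.\,Bernardara~\cite{AB} for del Pezzo surfaces of degree at least $5$, and
in~\cite{ESS} in terms of atoms. The idea of producing zero-cycles from Chern
classes of exceptional objects is taken from~\cite{AB} and~\cite{Vi}. It does
not give rational points in dimension three, see~\cite{BDLM}. We pass between
the two settings by twisting, following A.\,Duncan and
Z.\,Reichstein~\cite{DR}. Actions with all twists rational are called
\emph{coarsely linearizable} by A.\,Kresch and Yu.\,Tschinkel~\cite{KT}, so
theorem~\ref{thA} says that atoms detect exactly this property. For finite
groups acting on del Pezzo surfaces of large degree, stable linearizability
has been studied case by case; see~\cite{HT}, \cite{KT} and the references there. In
small degree the basic work is that of F.\,Bogomolov and
Yu.\,Prokhorov~\cite{BP},~\cite{Pr} on the invariant $H^1(G,\Pic X)$, and the
groups $Q_n$ come from~\cite{Pr}.

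Section~\ref{prelim} collects what we need about exceptional collections,
atoms and twisting. The three theorems are proved in section~\ref{general},
first for finite groups. In section~\ref{appl} we make the criteria explicit.
We also exhibit actions which are not stably linearizable although their
restrictions to all Sylow subgroups are.

\section{Preliminaries: blocks, atoms and twisted forms.}
\label{prelim}

A \emph{group} is a linear algebraic group over $\k$, possibly finite. A
\emph{$G$-surface} is a smooth projective rational surface $X$ with a faithful
action of $G$. Its \emph{degree} is $K_X^2$.

A class in $K_0(X)$ is determined by its rank, first Chern class and Euler
characteristic. In particular, all points have the same class $\pt$. The groups
$K_0(X)$ and $\Pic X$ do not change under extensions of $\k$. We call a class
in $K_0(X)$ \emph{$G$-equivariant} if it comes from the Grothendieck group
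$K_0^G(X)$ of equivariant coherent sheaves. An invariant class need not be
equivariant.

\paragraph{Minimal surfaces.}
Every $G$-surface is obtained from a $G$-minimal one, its \emph{minimal model},
by successive blow-ups of finite orbits. A $G$-minimal surface is a
\emph{$G$-Mori fibre space} $\pi\colon X\to B$. This means that one of the
following holds.
\begin{itemize}
\item $B$ is a point, $X$ is a del Pezzo surface and $\rk(\Pic X)^G=1$.
\item $B=\P^1$, $\pi$ is an equivariant conic bundle and $\rk(\Pic X)^G=2$.
\end{itemize}
In the second case the degree is $8-m$, where $m$ is the number of degenerate
fibres. Each degenerate fibre is \emph{switched} by some element of $G$, that
is, this element interchanges its two components. A $G$-minimal conic bundle
cannot have degree $5$, $6$ or $7$. Hence a $G$-minimal surface of degree at
least $5$ is a del Pezzo surface or a Hirzebruch surface $\F_e$. For these
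facts see~\cite{Is1}, and~\cite{Bl} for infinite groups.

\paragraph{Blocks and their cocycles.}
A \emph{block} is a finite set of pairwise orthogonal exceptional objects of
$\D(X)$ which $G$ permutes transitively up to isomorphism. If $G$ is infinite,
we require these objects to be sheaves. An \emph{invariant collection} is a
full exceptional collection made up of blocks.

Let $E$ belong to a block and let $H\subset G$ be its stabilizer, a closed
subgroup of finite index. The pairs $(h,\theta)$, where $h\in H$ and
$\theta\colon E\to h^*E$ is an isomorphism, form a central extension
$$
1\to\G_m\to\widetilde H\to H\to1,
$$
the \emph{cocycle} of $E$. It is an extension of algebraic groups. The
cohomology sheaves $\HH^q(E)$ are $\widetilde H$-equivariant of weight one,
meaning that $\G_m$ acts on them by scalar multiplication. For finite $H$ this
is clear. For infinite $H$ and an exceptional sheaf $E$ it is proved
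in~\cite[\S1 and \S2.2]{El}.

\begin{definition}
The block of $E$ is \emph{untwisted} if $\widetilde H$ has a character of
weight one.
\end{definition}

Equivalently, the extension splits. For finite $G$ this means that its class
in $H^2(H,\k^*)$ is zero. Under Shapiro's isomorphism that class is the
twisting class of~\cite{ESS}.

\begin{lemma}
\label{block}
1. The sum of the classes of the objects of an untwisted block is
$G$-equivariant.

2. If $\chi(w,E)=1$ for some $H$-equivariant class $w$, then the block of $E$
is untwisted.
\end{lemma}

\begin{proof}
1. Tensor the sheaves $\HH^q(E)$ with a character of weight $-1$. They become
$H$-equivariant. Induce them to $G$ and take the alternating sum over $q$.

2. For an $H$-equivariant sheaf $F$, the spaces $\Ext^i(F,\HH^q(E))$ are
representations of $\widetilde H$ of weight one. Therefore
$$
\bigotimes\nolimits_{i,q}\bigl(\det\Ext^i(F,\HH^q(E))\bigr)^{(-1)^{i+q}}
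$$
is a character of weight $\chi(F,E)$. Write $w$ as a difference of classes of
two equivariant sheaves. The quotient of the two characters has weight one.
\end{proof}

The following full exceptional collections of vector bundles are preserved by
all automorphisms of the surface; see~\cite{KN} and~\cite[\S3]{El}, and use
the projective bundle formula for $\F_e$. Bundles in the same bracket are
orthogonal.
\begin{equation}
\label{list}
\begin{array}{ll}
\P^2: & \O,\ \O(1),\ \O(2);\\
\P^1\times\P^1: & \O,\ (\O(1,0),\O(0,1)),\ \O(1,1);\\
\F_e,\ e\ge1: & \O,\ \O(f),\ \O(s),\ \O(s+f);\\
\text{degree }6: & \O,\ (\O(f_1),\O(f_2),\O(f_3)),\ (\O(l_1),\O(l_2));\\
\text{degree }5: & \O,\ W,\ (\O(l_1),\dots,\O(l_5)).
\end{array}
\end{equation}
Here $f$ and $f_i$ are fibres of conic bundles, $s$ is the negative section,
the $l_i$ are pullbacks of lines under the birational morphisms to $\P^2$, and
$W$ has rank $2$. Splitting the brackets into orbits, we get an invariant
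collection on each $G$-minimal surface of degree at least~$5$.

\paragraph{Atoms.}
Let $G$ be finite. The atomic decompositions of~\cite{ESS} form one mutation
class of $G$-invariant semiorthogonal decompositions of $\D(X)$. Their
components, considered with the action of $G$, are the atoms. An atom is
trivial if it is generated by an untwisted block. We use only three properties
of the construction.
\begin{itemize}
\item[(A1)] Blowing up an orbit adds one trivial atom and keeps the others.
\item[(A2)] A $G$-Mori fibre space $\pi\colon X\to B$ has an atomic
decomposition which refines $\D(X)=\langle\ker R\pi_*,\pi^*\D(B)\rangle$.
\item[(A3)] For a $G$-minimal surface of degree at least $5$, each atom is
generated by a block.
\end{itemize}
Property (A3) is not needed to show that trivial atoms imply stable
linearizability.

\paragraph{Twisted forms.}
Let $T$ be a $G$-torsor over a field $K\supset\k$. The \emph{twist} of $X$ by
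$T$ is the smooth projective $K$-surface $Y=(T\times X)/G$, see~\cite{DR}.
Equivariant sheaves on $X$ give sheaves on $Y$. A point of $T$ over an
extension $L$ of $K$ identifies $Y_L$ with $X_L$, and so gives a map
$K_0(Y)\to K_0(X)$. The Galois group of $K$ acts on $\Pic Y_{\bar K}=\Pic X$
through a homomorphism to the group of components $\pi_0(G)$. A twist by a
torsor under a subgroup of $G$ is also a twist by a $G$-torsor.

Choose a representation $V$ of $G$ with a dense invariant open subset which is
a $G$-torsor over a variety. If $G$ is finite, any faithful representation will
do. The generic fibre is a torsor over $K=\k(V)^G$, and the corresponding twist
is called \emph{generic}. This torsor is connected, so the map
$\Gal(\bar K/K)\to\pi_0(G)$ is surjective. Rational points of the generic twist
are the equivariant rational maps $V\dashrightarrow X$.

The next lemma is standard, see~\cite{DR}.

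\begin{lemma}
\label{twist}
1. If the generic twist is stably rational, then $X$ is stably linearizable. If
it is rational, then $X\times V$ is equivariantly birational to $\A^2\times V$.

2. If $X$ is stably linearizable, then every twist has a rational point, and
$H^1(H,\Pic X)=0$ for every finite subgroup $H\subset G$.
\end{lemma}

\begin{proof}
1. A birational map $Y\times\A^j\dashrightarrow\A^{j+2}$ over $\k(V)^G$ pulls
back to an equivariant birational map
$X\times\A^j\times V\dashrightarrow\A^{j+2}\times V$.

2. Twists of representations are vector spaces. So every twist of $X$ is stably
rational over an infinite field, and has a rational point. Now take the generic
twist for $H$. The group $H^1(H,\Pic X)$ embeds into the first Galois cohomology
of its geometric Picard group, which vanishes for a stably rational surface.
\end{proof}

\begin{lemma}
\label{ktheory}
Let $Y$ be the generic twist. A class in $K_0(X)$ is $G$-equivariant if and
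only if it comes from $K_0(Y)$.
\end{lemma}

\begin{proof}
The forgetful map is the composition
$$
K_0^G(X)\to K_0^G(X\times V)\to K_0(Y)\to K_0(X_{\k(V)})=K_0(X).
$$
The first arrow is bijective by homotopy invariance, and the second is
surjective by localization~\cite{Th}.
\end{proof}

\paragraph{Surfaces over non-closed fields.}
We need the following classical facts.

\begin{prop}
\label{classical}
Let $Y$ be a smooth projective geometrically rational surface over a field $K$
of characteristic zero.

1. Suppose that $Y_{\bar K}$ is a del Pezzo surface of degree at least $5$ or a
Hirzebruch surface. If $Y$ has a zero-cycle of degree one, then it is rational.

2. If $Y$ is minimal and $K_Y^2\le4$, then it is not rational.
\end{prop}

\begin{proof}
Part 2 is due to Iskovskikh~\cite[\S4]{Is2}. We recall why part 1 holds.

A form of $\F_e$ with $e\ge1$ is ruled over a conic, and the ruling has a
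section. The conic has a point of odd degree, so it is $\P^1$ and $Y$ is
rational.

A del Pezzo surface of degree at least $5$ with a rational point is rational,
and in degrees $5$ and $7$ a point always exists~\cite[\S2]{VA}. A
Severi--Brauer surface of index one is split. A form of $\P^1\times\P^1$ is the
Weil restriction of a conic over a quadratic \'etale algebra, and a point of
odd degree splits this conic.

In degree $6$ the complement of the six lines is a torsor under a torus. If
$Y$ has a point over a finite extension $L$, then $Y_L$ is rational, so the
torsor has an $L$-point. Thus $[L:K]$ kills its class. These degrees have no
common divisor, so the torsor is trivial.
\end{proof}

\section{General theorems.}
\label{general}

The cocycles of an invariant collection are governed by a single class in
$K_0(X)$. This holds for any group $G$.

\begin{prop}
\label{cycle}
Consider the following conditions on a $G$-surface $X$.
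\begin{itemize}
\item[(a)] The class $\pt$ is $G$-equivariant.
\item[(b)] Every twist of $X$ has a zero-cycle of degree one.
\end{itemize}
They are equivalent. Given an invariant collection on $X$, they are also
equivalent to
\begin{itemize}
\item[(c)] All blocks of the collection are untwisted.
\end{itemize}
\end{prop}

\begin{proof}
(a)$\Rightarrow$(b). On any twist $Y$ we get a class $w\in K_0(Y)$ which
becomes $\pt$ over $\bar K$. The zero-cycle $c_2(w)$ has degree $-1$.

(b)$\Rightarrow$(a). A zero-cycle of degree one on the generic twist gives a
class which maps to $\pt$. Apply lemma~\ref{ktheory}.

(c)$\Rightarrow$(a). The collection gives a basis of $K_0(X)$ permuted by $G$.
So the invariant class $\pt$ is an integral combination of the sums over
blocks. These sums are equivariant by lemma~\ref{block}.

(b)$\Rightarrow$(c). Let $E$ be an object of the collection, with stabilizer
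$H$. The Euler form is unimodular. Hence there is a unique $w\in K_0(X)$ with
$\chi(w,E)=1$ and $\chi(w,E')=0$ for all other objects $E'$ of the collection.
By uniqueness, $w$ is $H$-invariant.

Let $Y$ be the generic twist for $H$, defined over a field $K$. It has a
zero-cycle of degree one, so $\Br K\to\Br Y$ is injective. By the exact sequence
$$
\Pic Y\to(\Pic Y_{\bar K})^{\Gal(\bar K/K)}\to\Br K\to\Br Y,
$$
the class $c_1(w)$ comes from a line bundle $M$ on $Y$. For some integer $j$
we have
$$
w=[M]+(\rk w-1)[\O]+j\,\pt .
$$
Each term comes from $K_0(Y)$. By lemma~\ref{ktheory} the class $w$ is
$H$-equivariant, and by lemma~\ref{block} the block of $E$ is untwisted.
\end{proof}

\subsection{Case of finite groups.}

In this subsection $G$ is finite.

\paragraph{The first theorem: trivial atoms and rational twists.}
In small degree there is no room for a block in the kernel of $R\pi_*$.

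\begin{lemma}
\label{noblock}
Let $\pi\colon X\to B$ be a $G$-Mori fibre space of degree at most $4$. Then
$\ker R\pi_*$ contains no block.
\end{lemma}

\begin{proof}
Suppose it does, and let $v$ be the sum of the classes in the block. Then $v$
is invariant, $\pi_*v=0$, and $\chi(v,v)$ is the number of objects in the
block, so it is positive.

Put $r=\rk v$ and $D=c_1(v)-\frac r2K_X$. Since $\chi(v)=0$, the Riemann--Roch
formula gives
$$
\chi(v,v)=-r^2+rK_X\cdot c_1(v)-c_1(v)^2=\frac{r^2}{4}\,(K_X^2-4)-D^2 .
$$
If $B$ is a point, the invariant class $D$ is proportional to $K_X$, so
$D^2\ge0$. If $B=\P^1$ and $f$ is a fibre, then
$D\cdot f=c_1(v)\cdot f+r=\rk\pi_*v=0$. The invariant classes are spanned over
$\mathbb Q$ by $K_X$ and $f$, so $D$ is proportional to $f$ and $D^2=0$. In both
cases $\chi(v,v)\le0$, a contradiction.
\end{proof}

\begin{theorem}
\label{thA}
Let $G$ be a finite group and $X$ a $G$-surface with a minimal model $X_0$. The
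following conditions are equivalent.
\begin{itemize}
\item[(i)] All atoms of $X$ are trivial.
\item[(ii)] The degree of $X_0$ is at least $5$, and $\pt\in K_0(X_0)$ is
$G$-equivariant.
\item[(iii)] Every twist of $X$ is rational.
\item[(iv)] The generic twist of $X$ is rational.
\end{itemize}
If they hold, then $X$ is stably linearizable.
\end{theorem}

\begin{proof}
By (A1) we may assume that $X=X_0$. Let $\pi\colon X\to B$ be a $G$-Mori fibre
space structure.

(i)$\Rightarrow$(ii). The category $\ker R\pi_*$ is nonzero. By (A2) it
contains an atom, and hence a block. By lemma~\ref{noblock} the degree is at
least $5$. An atomic decomposition gives an invariant collection with untwisted
blocks, so $\pt$ is equivariant by proposition~\ref{cycle}.

(ii)$\Rightarrow$(i). By (A3) an atomic decomposition gives an invariant
collection. Its blocks are untwisted by proposition~\ref{cycle}.

(ii)$\Rightarrow$(iii). The surface $X$ is a del Pezzo surface of degree at
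least $5$ or a Hirzebruch surface. Each twist has a zero-cycle of degree one by
proposition~\ref{cycle}, and is rational by proposition~\ref{classical}.

(iii)$\Rightarrow$(iv) is clear.

(iv)$\Rightarrow$(ii). Let $Y$ be the generic twist. The Galois group and $G$
have the same image in $\Aut(\Pic X)$, and a $(-1)$-curve is determined by its
class. Hence $Y$ is minimal, and its degree is at least $5$ by
proposition~\ref{classical}. It has a rational point, so $\pt$ is equivariant by
lemma~\ref{ktheory}.

The last assertion follows from lemma~\ref{twist}.
\end{proof}

\paragraph{The second theorem: the converse.}
We have to exclude minimal surfaces of degree at most $4$. Two known results
will be used.
\begin{itemize}
\item[(P1)] If an automorphism $\sigma$ of prime order of a rational surface
fixes a curve of positive genus pointwise, then
$H^1(\langle\sigma\rangle,\Pic X)\ne0$, see~\cite{BP}.
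\item[(P2)] If $X$ is a $G$-minimal del Pezzo surface of degree at most $4$ and
$H^1(H,\Pic X)=0$ for all subgroups $H\subset G$, then the degree is $4$ and
$G\cong Q_3$, see~\cite{Pr}.
\end{itemize}
For conic bundles we need one more obstruction. It is a form of the going-down
argument of Reichstein, Youssin, Koll\'ar and Szab\'o~\cite{RY}.

\begin{lemma}
\label{central}
Let $\tau\in G$ be a central involution. If the generic twist of $X$ has a
rational point, then some connected component of the fixed locus $X^\tau$ is
$G$-invariant.
\end{lemma}

\begin{proof}
We have an equivariant rational map $V\dashrightarrow X$. Blow up the invariant
subspace $V^\tau$. The divisor over it is irreducible and $G$-invariant. It is
fixed pointwise by $\tau$, because $\tau$ acts on $V/V^\tau$ as $-1$. Since $X$
is projective, the map is defined at the generic point of this divisor. The
closure of its image is an irreducible $G$-invariant subvariety of $X^\tau$.
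\end{proof}

The analysis of fibrewise automorphisms in the next proof follows the lines
of~\cite{DI} and~\cite{Pr}.

\begin{prop}
\label{conic}
Let $\pi\colon X\to\P^1$ be a $G$-Mori fibre space with $m\ge4$ degenerate
fibres. If $X$ is stably linearizable, then $m$ is odd and $G\cong Q_{m-2}$.
\end{prop}

\begin{proof}
Let $N\subset G$ be the kernel of the action on the base. The stabilizer of any
point of $X$ acts faithfully on the tangent space.

Consider the node of a degenerate fibre, with a basis of the tangent space
along the two branches. An element fixing the node acts by a diagonal or an
antidiagonal matrix, with nonzero entries $a$ and $b$. It acts on the tangent
line to the base by $ab$, and it lies in $N$ exactly when $ab=1$. This gives two
facts.
\begin{itemize}
\item[(1)] The elements of $N$ which do not switch a given degenerate fibre
form a cyclic group. The node is an isolated fixed point of each of them except
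the identity.
\item[(2)] Let $\delta$ switch a fibre and have order $r$ on the base. Then
$\delta^2$ acts at the node by the scalar $ab$ of order $r$. So $\delta$ has
order $2r$, and $\delta^r$ is an involution in $N$.
\end{itemize}
Switching elements exist, so the order of $N$ is even.

Let $1\ne\sigma\in N$, and let $C_\sigma$ be the one-dimensional part of the
smooth variety $X^\sigma$. At a fixed point where $\pi$ is smooth, $\sigma$ has
eigenvalue $1$ in the direction of the base and a different eigenvalue along the
fibre. So $C_\sigma$ passes through this point transversally to the fibre. At
the node of a fibre switched by $\sigma$ the eigenvalues are $\pm1$, so
$C_\sigma$ passes through the node. It follows that $C_\sigma\to\P^1$ is a
double cover, branched exactly over the fibres switched by $\sigma$. In every
other degenerate fibre, $C_\sigma$ meets each component once.

An element of $N$ which switches a fibre is an involution, by (2). Then (P1)
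and lemma~\ref{twist} give a third fact.
\begin{itemize}
\item[(3)] An element of $N$ switches either no fibres or exactly two.
\end{itemize}

\emph{Step 1.} Let $N_0\subset N$ consist of the elements which switch no
fibre. It is normal in $G$, and cyclic by (1). We claim that it is trivial.

Otherwise let $\sigma$ generate $N_0$. The curve $C_\sigma$ is $G$-invariant.
It consists of two disjoint sections $s_1,s_2$, which meet different components
of each degenerate fibre. An element of $G$ which switches a fibre therefore
interchanges $s_1$ and $s_2$. If such an element lay in $N$, it would switch all
$m$ degenerate fibres, contradicting (3). So $N=N_0$.

Thus $N$ is cyclic of even order, and its involution $\tau$ is central in $G$.
The components of $X^\tau$ are $s_1$, $s_2$ and the $m$ nodes. The sections are
not $G$-invariant. By lemmas~\ref{twist} and~\ref{central}, $G$ fixes a node.
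Then $G/N$ fixes a point of $\P^1$, so it is cyclic and acts freely outside two
points. But each degenerate fibre is switched by an element outside $N$. Hence
$m\le2$, a contradiction.

\emph{Step 2.} Now $N$ embeds into $(\Z/2)^m$. It acts faithfully on a general
fibre, so its order is $2$ or $4$. If the order is $4$, then by (3) its
involutions switch three fibres in total, and a fourth degenerate fibre
contradicts (1). So $N=\langle\tau\rangle$ has order $2$.

The curve $C=C_\tau$ is a double cover of $\P^1$ with two branch points. Choose
coordinates in which it is $t=z^2$. The group $G/N$ acts on $C$ by maps
$z\mapsto cz^{\pm1}$. It acts faithfully on the base, so it does not contain
$z\mapsto-z$. Hence the maps $z\mapsto cz$ in $G/N$ form a cyclic group $\mu_n$
of odd order $n$.

Take a degenerate fibre over $t_0\ne0,\infty$ and an element $\delta$ switching
it. Then $\delta$ interchanges the two points of $C$ over $t_0$. So it acts on
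$C$ by $z\mapsto-t_0/z$, and $G/N$ is dihedral of order $2n$. Different fibres
give different reflections, so there are at most $n$ such fibres. The
$\mu_n$-orbit of $t_0$ has $n$ elements. Therefore $m=n+2$ and $n\ge3$.

The preimage of $\mu_n$ in $G$ is $\langle\tau\rangle\times\Z/n$. The element
$\delta$ inverts $\Z/n$, and $\delta^2=\tau$ by (2). Hence $G\cong Q_n$.
\end{proof}

\begin{theorem}
\label{thB}
Let $G$ be a finite group which is not isomorphic to $Q_n$ for any odd $n\ge3$.
A $G$-surface is stably linearizable if and only if all its atoms are trivial.
\end{theorem}

\begin{proof}
One implication is theorem~\ref{thA}. For the other, let $X$ be stably
linearizable. We may assume that it is $G$-minimal. By lemmas~\ref{twist}
and~\ref{ktheory}, the class $\pt$ is equivariant. A del Pezzo surface of degree
at most $4$ is excluded by lemma~\ref{twist} and (P2). A conic bundle of degree
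at most $4$ is excluded by proposition~\ref{conic}. So condition (ii) of
theorem~\ref{thA} holds.
\end{proof}

{\bf Remarks.} 1. The group $Q_3$ has to be excluded. The minimal quartic del
Pezzo surface in (P2) has a $G$-fixed point, and its Picard module is stably
permutation~\cite{TY}. Tschinkel and Zhang~\cite{TZ} proved that a universal
torsor with a rational point over a quartic del Pezzo surface is rational. So
the generic twist is stably rational, and the action is stably linearizable.
By theorem~\ref{thA} it has a nontrivial atom.

2. For $G=Q_n$ with $n\ge5$, the proof shows that the equivalence can fail only
for a surface whose minimal model is a conic bundle as in Step 2, with $n+2$
degenerate fibres. We do not know whether these are stably linearizable.

\subsection{Case of algebraic groups.}

For an arbitrary group we use the collections~(\ref{list}) in place of atomic
decompositions.

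\begin{theorem}
\label{thC}
Let $G$ be a linear algebraic group of positive dimension and $X$ a $G$-surface
with a minimal model $X_0$. The following conditions are equivalent.
\begin{itemize}
\item[(i)] The degree of $X_0$ is at least $5$, and the blocks of some
(equivalently, of every) invariant collection on $X_0$ are untwisted.
\item[(ii)] Every twist of $X$ is rational.
\item[(iii)] $X$ is stably linearizable.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $X=X_0$. The implication (i)$\Rightarrow$(ii) follows from
propositions~\ref{cycle} and~\ref{classical}, and (ii)$\Rightarrow$(iii) from
lemma~\ref{twist}.

Assume (iii). Every twist has a rational point. By proposition~\ref{cycle}, the
blocks of any invariant collection are untwisted. It remains to show that the
degree is at least $5$, since an invariant collection then exists
by~(\ref{list}).

Suppose it is at most $4$. Del Pezzo surfaces of such degree have finite
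automorphism groups, so $X$ is a conic bundle with $m\ge4$ degenerate fibres.
The identity component $G^0$ fixes $m$ points of the base and so acts trivially
on it.

The surface $X$ has a section with negative self-intersection. This section is
not $G$-invariant, because $G$ switches a fibre. So there are at least two such
sections. They are rigid curves, and $G^0$ preserves each of them. Thus $G^0$
fixes two points on a general fibre. It therefore has no nontrivial unipotent
elements, and is a torus.

By~\cite[lemme 5.11]{BS} there is a finite subgroup $S\subset G$ meeting every
component. Let $S_\ell$ be the finite group generated by $S$ and the
$\ell$-torsion of $G^0$. It has the same image in $\Aut(\Pic X)$ as $G$. So $X$
is an $S_\ell$-Mori fibre space, and it is stably linearizable for $S_\ell$. By
proposition~\ref{conic}, $|S_\ell|=4(m-2)$. This is impossible for large $\ell$.
\end{proof}

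\section{Applications.}
\label{appl}

On the surfaces listed in~(\ref{list}) no minimality assumption and no
restriction on the group is needed. By lemma~\ref{twist} and
propositions~\ref{classical} and~\ref{cycle}, the action is stably linearizable
if and only if each bundle of the collection can be linearized with respect to
its stabilizer. For finite groups, compare~\cite{HT} and~\cite{KT}.

\subsection{Quadrics and ruled surfaces.}

Let $X=\P^1\times\P^1$, and let $H\subset G$ be the subgroup preserving both
rulings. Suppose that $\O(1,0)$ and $\O(0,1)$ are $H$-linearizable. Their direct
sum is then $G$-linearizable, being induced from $H$ if $H\ne G$. So is its
determinant $\O(1,1)$. Hence $X$ is stably linearizable if and only if both
homomorphisms $H\to PGL_2$ lift to $GL_2$.

Let $X=\F_e$ with $e\ge1$. The section $s$ is invariant, so $\O(s)$ is
linearizable. The only condition is that $\O(f)$ be linearizable, that is, that
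the action on the base lift to $GL_2$. The bundles $\O(-2f)=\pi^*\omega_{\P^1}$
and $\omega_X=\O(-2s-(e+2)f)$ are always linearizable. So for odd $e$ the
condition holds for the whole group $\Aut(\F_e)$.

\subsection{Del Pezzo surfaces.}

A surface of degree $6$ has three conic bundle structures and two birational
morphisms to $\P^2$. The action is stably linearizable if and only if, for each
of these five maps, the action of its stabilizer on the target lifts to a linear
representation.

In degree $5$ every twist has a rational point. So the blocks of every
invariant collection are untwisted, and we recover the known fact that every
action is stably linearizable.

\subsection{Conic bundles.}

The last example shows that lemma~\ref{central} is really needed in
proposition~\ref{conic}. Let $n\ge3$ be odd, and let $X$ be the minimal
resolution of the surface
$$
y_1y_2=x_1^{2n}-x_2^{2n}\qquad\text{in }\P(1,1,n,n).
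$$
The function $t=x_1/x_2$ defines a conic bundle with $2n$ degenerate fibres,
lying over the roots of $t^{2n}=1$. Let $\zeta$ be a primitive $n$-th root of
unity. The automorphisms
\begin{align*}
\rho(x_1:x_2:y_1:y_2)&=(\zeta x_1:\zeta^{-1}x_2:y_1:y_2),\\
\delta(x_1:x_2:y_1:y_2)&=(x_2:x_1:y_2:-y_1)
\end{align*}
generate a group $G\cong Q_n$.

\begin{prop}
The action of $G$ on $X$ is not stably linearizable and has a nontrivial atom.
For every Sylow subgroup of $G$, all atoms are trivial and the action is stably
linearizable. Moreover, $H^1(H,\Pic X)=0$ for all subgroups $H\subset G$.
\end{prop}

\begin{proof}
The element $\delta$ switches the fibres over $t=\pm1$. Their translates by
powers of $\rho$ are all the degenerate fibres. So $X$ is a $G$-Mori fibre space
with $m=2n$ even. It is not stably linearizable by proposition~\ref{conic}, and
it has a nontrivial atom by theorem~\ref{thA}.

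Let $P$ be a Sylow subgroup. If its order is odd, it switches no fibre, and $X$
contracts $P$-equivariantly to a Hirzebruch surface. Otherwise we may take
$P=\langle\delta\rangle$. The element $\delta^2$ preserves all components of
the fibres, and $\delta$ permutes the degenerate fibres over $t\ne\pm1$ in
pairs. Contracting one $P$-orbit of components in each pair gives a surface of
degree~$6$.

In both cases $X$ has a $P$-minimal model of degree at least $5$. The cyclic
group $P$ has a fixed point on this rational surface, so $\pt$ is
$P$-equivariant. Theorem~\ref{thA} applies. The vanishing of $H^1$ follows from
lemma~\ref{twist} by restriction to the Sylow subgroups of $H$.
\end{proof}

{\bf Remark.} Step 1 of the proof of proposition~\ref{conic} shows that the
generic twist of this surface has no rational point. Yet it becomes rational
over finite extensions whose degrees have no common divisor. Conic bundles with
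a zero-cycle of degree one and no rational point go back to
J.-L.\,Colliot-Th\'el\`ene and D.\,Coray~\cite{CC}. To our knowledge, a central
involution was used as in lemma~\ref{central} by F.\,Scavia, on a del Pezzo
surface of degree $2$, to show that Sylow subgroups do not detect versality.

\end{document}
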